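# A short proof of the Guirardel–Ivanov fixed point theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guirardel and Ivanov proved that if a Polish group with a comeagre conjugacy class has a non-nesting action on an $\mathbb R$-tree, then each of its elements fixes a point. We give a short proof from the definitions. It uses no axes, fixed subtrees or bridges, and it does not distinguish between an elliptic and a loxodromic comeagre class. The main observation is that if some element maps a half-tree properly into itself, then the elements mapping that half-tree into itself form a non-meagre set.

## 1. Introduction

Groups act on $\mathbb R$-trees by *weak homeomorphisms*, that is, bijections preserving betweenness. An action is *non-nesting* if no element maps a segment properly into itself. No relation is assumed between the action and the topology of the group.

**Theorem A** (Guirardel–Ivanov [3, Theorem 2.1]). *If a Polish group $G$ with a comeagre conjugacy class has a non-nesting action on an $\mathbb R$-tree $T$, then every element of $G$ fixes a point of $T$.*

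**Previous work.** Macpherson and Thomas [6] proved this for actions without inversions on simplicial trees. Rosendal [7] gave a simple proof for isometric actions on $\mathbb R$-trees, and extended it to $\Lambda$-trees. His proof uses translation length, which is not available for non-nesting actions. Ivanov [4] treated non-nesting actions when the elements of the comeagre class have fixed points, or when $G$ fixes an end. The only proof of the full theorem that I know of is the one in [3]. It starts from Levitt's axis theorem [5] and analyses separately the products of two elliptic elements and of two loxodromic elements.

**What is new.** We replace that analysis by one covering argument (Lemma 3). The resulting proof uses only the existence of medians in a tree, elementary facts about real intervals, and the Baire category theorem. With no extra work it gives a stronger statement.

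**Theorem B.** *Let $G$ be a topological group that is not meagre in itself, with a non-nesting action on an $\mathbb R$-tree. If some element of $G$ has no fixed point, then every comeagre subset of $G$ meets infinitely many conjugacy classes.*

A Polish group is not meagre in itself, by the Baire category theorem. So Theorem B implies Theorem A.

## 2. Notation

From now on, $G$ is a topological group that is not meagre in itself, with a non-nesting action on an $\mathbb R$-tree $T$.

We write $[x,y]$ for the segment from $x$ to $y$. Any three points $x,y,z$ have a *median*, the unique point of $[x,y]\cap[y,z]\cap[z,x]$. Each $g\in G$ restricts to a monotone bijection $[x,y]\to[gx,gy]$, so it is continuous on every segment.

The *branches* at a point $p$ are the components of $T\setminus\{p\}$. Thus two points $x,y\ne p$ lie in the same branch exactly when $p\notin[x,y]$. A *half-tree* at $p$ is a branch at $p$ or the complement in $T$ of such a branch. Each $g\in G$ sends branches at $p$ to branches at $gp$. We use two immediate consequences of these definitions.

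**(T1)** If $A$ is a branch at $p$, then $A$, $A\cup\{p\}$ and $T\setminus A$ are convex. A convex set that misses $p$ lies in $A$ or in $T\setminus A$.

**(T2)** If $A$ is a half-tree at $p$, and $x\notin A$, $y\in A$, then $p\in[x,y]$, and $[x,y]\cap A$ is $(p,y]$ or $[p,y]$.

## 3. The proof

The first two lemmas are standard in substance. We prove them so that no structure theory has to be quoted.

**Lemma 1.** *If $g$ has no fixed point, then $gA\subsetneq A$ for some branch $A$.*

*Proof.* Take any $x\in T$, and let $p$ be the median of $g^{-1}x,\,x,\,gx$. Both $[x,p]$ and $g[x,p]$ lie in $[x,gx]$, which we identify with a real interval so that $x<gx$. The continuous function $t\mapsto gt-t$ on $[x,p]$ is positive at $x$ and never vanishes, so $gp>p$.

Thus $gp\in(p,gx]$. Also $p\in[x,gp)$, so $g^{-1}p\in[g^{-1}x,p)$. Since $p\in[g^{-1}x,gx]$, the points $gp$ and $g^{-1}p$ lie in different branches at $p$. Let $A$ be the branch containing $gp$. The convex set $g(A\cup\{p\})$ contains $gp$ and misses $p$, so it lies in $A$. Hence $gA\subseteq A\setminus\{gp\}$. ∎

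**Lemma 2.** *If $A$ is a half-tree and $gA\subsetneq A$, then every $\langle g\rangle$-orbit meets both $A$ and $T\setminus A$.*

*Proof.* The pair $(g^{-1},T\setminus A)$ satisfies the same hypothesis, so it suffices to show that no orbit lies in $A$. Say $A$ is a half-tree at $p$. Then $gp\ne p$, because distinct branches at the same point are disjoint.

Suppose that the orbit of $y$ lies in $A$, and take $x\notin A$. For each $n\ge0$ we have $x\notin g^nA$ and $y\in g^nA$. By (T2), $[x,y]\cap g^nA$ is an interval with endpoints $g^np$ and $y$. These intervals decrease, so $g^np$ converges monotonically to a point $q\in[x,y]$. Continuity on $[x,y]$ gives $gq=q$. Then $g[p,q]=[gp,q]\subsetneq[p,q]$, contrary to non-nesting. ∎

The next lemma is the main step.

**Lemma 3.** *If $A$ is a branch and $gA\subsetneq A$, then $S=\{s\in G: sA\subseteq A\}$ is non-meagre.*

*Proof.* Say $A$ is a branch at $p$, and put $B=T\setminus A$. For $C\in\{A,B\}$ let
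$$P_C=\{h\in G: p\notin hC\}.$$
For every $h\in G$, Lemma 2 gives an integer $n$ with $g^{-n}h^{-1}p\notin C$, that is, $hg^n\in P_C$. So countably many translates of $P_C$ cover $G$, and both $P_A$ and $P_B$ are non-meagre.

If $h\in P_C$, then $hC\subseteq A$ or $hC\subseteq B$, by (T1). Therefore:

- if some $k\in G$ satisfies $kB\subseteq A$, then $P_A\subseteq S\cup k^{-1}S$;
- if there is no such $k$, then $P_B\subseteq\{h: hB\subseteq B\}=S^{-1}$.

Either way, $S$ is non-meagre. ∎

For isometries, the hypothesis of the last lemma would force $f$ to translate at least twice as far as $g$. Non-nesting is enough to tell the two elements apart.

**Lemma 4.** *If $A$ is a branch, $gA\subsetneq A$ and $fA\subseteq g^2A$, then $f$ is not conjugate to $g$.*

*Proof.* Say $A$ is a branch at $p$, and put $I=[p,gp]$. We first observe:

$(*)$ *No translate $uI$, with $u\in G$, has one endpoint outside $A$ and the other in $gA$.*

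Indeed, such a segment contains $p$ and $gp$, by (T2) applied to $A$ and to $gA$. It differs from $I$, since neither $p$ nor $gp$ lies in $gA$. So $u^{-1}I\subsetneq I$, contrary to non-nesting.

Now suppose that $f=cgc^{-1}$. Since $fA\subsetneq A$, Lemma 2 shows that the $\langle f\rangle$-orbit of $cp$ has a first point in $A$, say $y=f^ncp=cg^np$. Thus $f^{-1}y\notin A$ and $fy\in g^2A$.

If $y\in gA$, then $[f^{-1}y,y]=cg^{n-1}I$ contradicts $(*)$. If $y\notin gA$, then $[g^{-1}y,g^{-1}fy]=g^{-1}cg^nI$ contradicts $(*)$. ∎

**Proof of Theorem B.** Let $X\subseteq G$ be comeagre, and let $g_0$ have no fixed point. By Lemma 1 there is a branch $A$ with $g_0A\subsetneq A$. By Lemma 3, every translate of $S=\{s:sA\subseteq A\}$ meets $X$. So we can choose successively
$$g_{n+1}\in X\cap g_n^2S\qquad(n\ge0).$$
By induction, $g_{n+1}A\subseteq g_n^2A\subseteq g_nA\subsetneq A$. Hence $g_jA\subseteq g_i^2A$ whenever $j>i$. By Lemma 4, the elements $g_1,g_2,\dots$ of $X$ are pairwise non-conjugate. ∎

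For Theorem A, only $g_1$ and $g_2$ are needed.

## 4. Comparison with the earlier proof, and credits

The proof in [3] has the following parts.

1. Two quoted results: Levitt's description of fixed sets and axes, and the description of the intersection of $[x,gx]$ with the axis of $g$ (Lemmas 1.5 and 1.6).
2. The geometry of elliptic elements and of their products (Proposition 1.7(1),(2)).
3. A criterion for non-conjugacy (Proposition 1.7(3)).
4. The relative position of three axes, when a product of two conjugate loxodromic elements is conjugate to a sixth power of one of them (Lemma 2.4).
5. Two separate arguments by simultaneous factorisation, one for a loxodromic comeagre class and one for an elliptic one.

Here Lemmas 1 and 2 prove the small part of (1) that we need. Lemma 4 plays the role of (3), and the idea of comparing one step of an element with two steps of a conjugate comes from there. Parts (2), (4) and (5) are all replaced by Lemma 3 and the short proof of Theorem B. This saving comes from using a countable cover of $G$, where [3] intersects only finitely many translates of the comeagre class.

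Finding a point of the axis as a median, as in Lemma 1, is a classical device for isometries of trees (compare [2]). Lemma 2 is a form of Levitt's result that an element without fixed points acts on its axis as a topological translation [5, Theorem 3]. In Lemma 3, the composition of two elements that each move one side of a partition into the other is in the spirit of the flipping and skewering of half-spaces in Caprace and Sageev [1]. None of these results is used in the proof.

## References

[1] P.-E. Caprace and M. Sageev, *Rank rigidity for CAT(0) cube complexes*, Geom. Funct. Anal. 21 (2011), 851–891.

[2] M. Culler and J. W. Morgan, *Group actions on $\mathbb R$-trees*, Proc. London Math. Soc. (3) 55 (1987), 571–604.

[3] V. Guirardel and A. Ivanov, *Non-nesting actions of Polish groups on real trees*, J. Pure Appl. Algebra 214 (2010); arXiv:0911.4200. Numbering follows the arXiv version.

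[4] A. Ivanov, *Non-nesting actions of Polish groups on pretrees*, arXiv:math/0607358.

[5] G. Levitt, *Non-nesting actions on real trees*, Bull. London Math. Soc. 30 (1998), 46–54.

[6] H. D. Macpherson and S. Thomas, *Comeagre conjugacy classes and free products with amalgamation*, Discrete Math. 291 (2005), 135–142.

[7] C. Rosendal, *A topological version of the Bergman property*, Forum Math. 21 (2009), 299–332; arXiv:math/0509670.
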